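# Basins of attraction of equilibrium states in the spherical $p$-spin model: white basins do not vanish

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Langevin relaxation of the spherical $p$-spin glass, started at overlap $q_{12}$ from an equilibrium configuration, between the static and dynamical temperatures. Barrat and Franz concluded that the basins of attraction are wide for Boltzmann-weighted initial conditions and vanish for white ones. We prove that, for every $p\ge3$ and every temperature in this range, *all* initial conditions within a fixed distance relax exponentially fast to the reference state. White basins therefore do not vanish. For large $p$ and low temperature we determine the Boltzmann, white and worst-case thresholds of $p(1-q_{12})$ up to additive constants. The white basin is then the widest of the three.

---

Between its static and dynamical transitions, $T_s<T<T_d$, the spherical $p$-spin model is dominated by exponentially many metastable states, described by solutions of the Thouless–Anderson–Palmer (TAP) equations. A system prepared at equilibrium remains in one of them [1, 2], whereas a quenched system ages and finds none [3]. How far can one move from an equilibrium configuration and still return to its state?

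Barrat and Franz [4] addressed this question by integrating the dynamical equations numerically, for $p=3$ and $T=0.6$. With Boltzmann weighting of the initial condition they found a return for $q_{12}>\bar q\approx0.342$, a value that matches the three-replica potential of [5]. With white (uniform) weighting they reported an asymptotic energy above equilibrium for every $q_{12}<1$, and hence basins of zero size.

Later physics work has studied critical overlaps of partially randomized states [6], the saddles around a minimum [7], and the rare trajectories that leave an equilibrium state [8]. On the rigorous side, the limiting equations are known for Gibbs initial conditions and for bands around critical points [9]. Shattering and long lifetimes have been proved in certain ranges of $p$ and $T$ [10]. Recovery from a warm start is known in the related spiked tensor model when the signal is strong [11]. We know of no earlier proof that the basins have positive size throughout $T_s<T<T_d$, nor of any rigorous determination of their size.

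This letter supplies the first for all $p$, and the second at large $p$ and low temperature. The proofs are in the appendices.

We first fix the notation. Configurations lie on the unit sphere $S\subset\mathbb R^N$, with uniform probability measure $dx$. For a standard Gaussian tensor $G$, let
$$h(x)=\beta N^{-1/2}\langle G,x^{\otimes p}\rangle,\qquad \xi(r)=\beta^2r^p,\qquad \pi(dx)=Z^{-1}e^{Nh(x)}dx .$$
Thus $h$ has covariance $\xi(x\cdot x')/N$. In the units of [4], $\beta^2=1/(2T^2)$ and the energy per spin is $-Th$.

The dynamical transition is at $\beta_d^{-2}=p\max_{0\le r\le1} r^{p-2}(1-r)$. The static one, $\beta_s$, is the largest $\beta$ for which $\xi(r)+r+\log(1-r)\le0$ on $[0,1)$. We assume $\beta_d<\beta<\beta_s$. The Edwards–Anderson parameter $q$ is the largest root of $\xi'(q)=q/(1-q)$, and the equilibrium value of $h$ is $\beta^2$. The TAP free energy, with a sign such that states are maxima, is
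$$\Phi(m)=h(m)+\tfrac12\log(1-|m|^2)+\tfrac12\omega(|m|^2),\qquad \omega(b)=\xi(1)-\xi(b)-(1-b)\xi'(b).$$

We draw a reference configuration $\rho$ from $\pi$ and run the Langevin dynamics
$$dX_s=\Big[\nabla_Sh(X_s)-\tfrac{N-1}{N}X_s\Big]ds+\sqrt{2/N}\,(I-X_sX_s^{\mathsf T})\,dW_s \tag{1}$$
from a point with $X_0\cdot\rho=q_{12}$. The *Boltzmann* initial condition has weight $e^{Nh}$ on this slice, and the *white* one is uniform on it. An *arbitrary* initial condition may depend on $h$ and $\rho$ in any way.

Following the criterion of [4], we call an initial condition *attracted* if $X_s\cdot\rho\to q$ and $h(X_s)\to\beta^2$ in probability, as $N\to\infty$ and then $s\to\infty$. We write $\langle\cdot\rangle$ for the average over $W$, and $\mu_s$ for the law of $X_s$ at fixed disorder and starting point. The free energy of a law $\mu$ is
$$\mathcal F(\mu)=\int h\,d\mu-\frac1N\int\log\frac{d\mu}{dx}\,d\mu .$$

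**Theorem 1.** *Let $p\ge3$ and $\beta_d<\beta<\beta_s$. There are $\epsilon,c,C>0$ with the following property. For any deterministic times $s=s_N\in[2,e^{cN}]$, with probability tending to one over $(h,\rho)$, the function $\Phi$ has a nondegenerate local maximum $m_\rho$ with $|m_\rho|^2=q+o(1)$ such that, simultaneously for all $X_0$ with $|X_0-\rho|\le\epsilon$,*
$$\big|\langle X_s\rangle-m_\rho\big|+\big\langle|X_s\cdot\rho-q|\big\rangle+\big\langle|h(X_s)-\beta^2|\big\rangle+\big|\mathcal F(\mu_s)-\Phi(m_\rho)\big|\le Ce^{-cs}+o(1).$$

For Boltzmann weighting, this proves that the basins have finite size, as found in [4]. For white weighting it refutes the conclusion of [4], including at $p=3$, $T=0.6$: for $q_{12}\ge1-\epsilon^2/2$ the energy returns exactly to its equilibrium value.

The interpretation offered in [4] treats a white initial condition as an equilibrium configuration at another temperature. The gradient shows that this cannot hold. By the planting identity of Appendix A, a white initial condition has
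$$|\nabla_Sh(X_0)|^2\to\xi'(1)+(1-q_{12}^2)\,\xi'(q_{12})^2 ,$$
whereas an equilibrium configuration at any temperature above $T_s$ gives $\xi'(1)$. The excess is a force directed towards $\rho$.

The proof of Theorem 1 bounds the free energy deficit inside a state by the entropy production. It uses stochastic localization and the entropy argument of Chen and Eldan [12]. Local concavity of the TAP free energy has been combined with localization for sampling at high temperature [13]. Here we follow a metastable TAP solution, which carries only an exponentially small part of the Gibbs weight.

In the opposite direction, the white basin has an explicit outer bound.

**Proposition 2.** *Suppose that some $\gamma\in(0,q^2)$ satisfies*
$$\beta^2\big[\gamma^p+p\gamma^{p-1}(1-\gamma)\big]<\log\frac{1-q_{12}^2}{1-\gamma}. \tag{2}$$
*Then the white initial condition has $(X_s\cdot\rho)^2\le\gamma+o(1)$ in probability at every fixed time, and is not attracted.*

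For $p=3$ and $T=0.6$, the choice $\gamma=0.18$ excludes $|q_{12}|\le0.27$.

We now turn to the actual sizes. Since $\beta_s\to\infty$ with $p$, while $\beta_d<\sqrt e$, large values of $\beta$ are accessible at large $p$. Put $z=p(1-q_{12})$ and $\ell=\log\beta$, and define
$$\begin{aligned}
z_{\rm all}&=\ell+\tfrac12\log\ell-\tfrac12\log\log\ell,\\
z_{\rm B}&=\ell+\log\ell-\tfrac12\log\log\ell,\\
z_{\rm w}&=\ell+\log\ell .
\end{aligned}$$

**Theorem 3.** *There are absolute constants $\beta_0$ and $C$ such that, for all $p$ and all $\beta_0\le\beta<\beta_s$:*

1. *The Boltzmann initial condition is attracted if $z\le z_{\rm B}-C$, and is not attracted if $z_{\rm B}+C\le z\le3\ell/2$.*
2. *The white initial condition is attracted if $z\le z_{\rm w}-C$, and is not attracted if $z_{\rm w}+C\le z\le3\ell/2$.*
3. *Every initial condition is attracted if $z\le z_{\rm all}-C$, and some initial condition is not attracted if $z_{\rm all}+C\le z\le3\ell/2$.*

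The difference $z_{\rm w}-z_{\rm B}$ diverges with $\beta$. There is thus a range of overlaps in which the white initial condition returns to the reference state and the Boltzmann one does not. The reason is that Boltzmann weighting selects the deepest wells of the slice, which resist the pull of the reference state. A white initial condition starts outside any such well.

To summarize, equilibrium states attract a full neighbourhood of their typical configurations at every $T_s<T<T_d$. At large $p$ and low temperature, the ordering of the basins proposed in [4] is reversed. Our value of $\epsilon$ is not explicit, and we do not derive $\bar q\approx0.342$ or order the two basins at $p=3$.

## Appendix A: Planting and TAP bounds

An event is *overwhelming* if it fails with probability at most $e^{-cN}$ for some $c>0$. In Appendices A–D, constants may depend on $p$ and $\beta$. We use the standard fact that $h$ and its first three derivatives are overwhelmingly bounded by a constant on the unit ball.

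**Planting.** Under the *planted law*, $\rho$ is uniform and
$$h(x)=\xi(x\cdot\rho)+\tilde h(x),$$
where $\tilde h$ is an independent copy of the original field. This law has density $Z/\mathbb EZ$ with respect to the true law of $(h,\rho)$.

We recall that the quenched and annealed free energies agree for any mixture satisfying $\xi(r)+r+\log(1-r)\le0$ on $[0,1)$ [14]. Gaussian concentration then makes $Z\ge e^{-\eta N}\mathbb EZ$ overwhelming for each $\eta>0$. Hence *every event that is overwhelming under the planted law is overwhelming under the true law*.

**A stability inequality.** The maximum $K$ of $(1-b)\xi''(b)$ on $[0,1]$ is attained at $r_*=(p-2)/(p-1)$. For $\beta>\beta_d$ we have $q>r_*\ge1/2$. The equation for $q$ gives $(1-q)K=(r_*/q)^{p-2}<1$. We can therefore fix $0<a_0<a_1<q$ and $\kappa>0$ such that
$$(1-a)(1-b)\xi''(b)\le1-\kappa\qquad(a_0\le a\le1,\ 0\le b\le1). \tag{A1}$$
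Define
$$\mathcal K_x=\{m:|m|<1,\ m\cdot x\ge a_0\},\qquad \Phi_y(m)=\Phi(m)+y\cdot m .$$

**Uniform TAP estimates.** We use Subag's uniform concentration theorem for replicated bands, together with his computation of its mean [15, §§1.1–1.2]. Let $b=|m|^2$. Let $\mathcal B(m)\subset S^n$ consist of the tuples with $|(x_i-m)\cdot m|\le\delta|m|$ and $|x_i\cdot x_j-b|<\delta$ for $i\ne j$. If $n\to\infty$ and $\delta\to0$ slowly enough, then overwhelmingly, and uniformly for $b$ bounded away from 1,
$$\frac1{nN}\log\int_{\mathcal B(m)}e^{N\sum_ih(x_i)}\prod_i dx_i=h(m)+\tfrac12\log(1-b)+F_b+o(1). \tag{A2}$$
Here $F_b$ is the limiting free energy of the mixture $\xi_b(r)=\xi(b+(1-b)r)-\xi(b)-(1-b)\xi'(b)r$.

Jensen's inequality gives $F_b\le\omega(b)/2$. For $b\ge a_0$, (A1) gives $\xi_b''(r)\le(1-r)^{-2}$, so equality holds by the criterion recalled above.

**Lemma A.** *Fix $R,C_0>0$ and $b'<1$. With probability tending to one, the following hold uniformly in $|y|\le R$.*

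*(i) If $a_0\le|m|^2\le b'$, then $\frac1N\log\int_Se^{N(h+y\cdot x)}dx\ge\Phi_y(m)-o(1)$.*

*(ii) For every measurable $A$ contained in a cap $\{x\cdot e\ge\sqrt{a_0}\}$, $|e|=1$,*
$$\frac1N\log\int_Ae^{N(h+y\cdot x)}dx\le\max\Big\{-C_0,\ \sup_{x\in A}\sup_{m\in\mathcal K_x}\Phi_y(m)\Big\}+o(1).$$
*Part (ii) also holds, uniformly in $|\theta|\le1$, with $h$ and $\omega$ replaced by $(1+\theta)h$ and $(1+\theta)^2\omega$.*

*Proof.* On $\mathcal B(m)$ we have $|n^{-1}\sum_i x_i-m|=o(1)$. Adding the field $y$ therefore adds $y\cdot m+o(1)$ to (A2). Since $\mathcal B(m)\subset S^n$, this proves (i).

For (ii), let $\psi(v)=N^{-1}\log\int_Ae^{N(h+(y+v)\cdot x)}dx$, and let $v$ maximize $\psi(v)-\sqrt N|v|^2/2$. Let $m$ be the mean of the corresponding Gibbs measure on $A$. The optimality conditions say that $v=m/\sqrt N$ and that the covariance of this measure is at most $N^{-1/2}I$. In particular $\psi(v)=\psi(0)+o(1)$.

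We have $|m|\ge m\cdot e\ge\sqrt{a_0}$. The mean of $x\cdot m$ is $|m|^2$, so $m\in\mathcal K_x$ for some $x\in A$. The covariance has trace at most one. Chebyshev's inequality then shows that $n$ independent samples lie in $\mathcal B(m)$ with probability at least $1/2$.

If $|m|^2\le b''<1$, (A2) now gives $\psi(0)\le\Phi_y(m)+o(1)$. Otherwise, half of the mass lies within distance $\sqrt{2(1-b'')}$ of $m$. Then $\psi(0)\le C+\frac12\log(1-b'')\le-C_0$, provided $b''$ is close enough to 1.

The argument applies to each fixed $\theta$, and both sides are Lipschitz in $\theta$. ∎

**The susceptibility.** On $m^\perp$, the matrix $\nabla^2h(m)$ is a GOE matrix with limiting spectral variance $\xi''(b)$. Lipschitz spectral statistics concentrate at speed $N^2$, so a net argument makes the semicircle law uniform in $m$. Up to a rank-one term,
$$-\nabla^2\Phi(m)=\Big[\frac1{1-b}+(1-b)\xi''(b)\Big]I-\nabla^2h(m).$$
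By (A1), the Stieltjes transform of the semicircle law at the bracketed value equals $1-b$ when $b\ge a_0$. Hence, with probability tending to one,
$$N^{-1}\operatorname{Tr}\big(-\nabla^2\Phi(m)\big)^{-1}=1-|m|^2+o(1), \tag{A3}$$
uniformly over all $m$ with $a_0\le|m|^2\le b'$ and $\nabla^2\Phi(m)\le-c$, for any fixed $c>0$.

## Appendix B: Stability of the TAP solution in a field

Given $c_0\in(0,1/4)$ and $b_1<1$, call $m$ the *centre* of a pair $(x,y)$ if
$$a_1\le|m|^2\le b_1,\qquad x\cdot m\ge\sqrt{a_1}\,|m|,\qquad \Phi_y(m')\le\Phi_y(m)-c_0|m'-m|^2\ \ \text{for all }m'\in\mathcal K_x. \tag{B1}$$
A centre satisfies $x\cdot m\ge a_1$, so it is interior to $\mathcal K_x$. It is unique, and it obeys $\nabla\Phi(m)=-y$ and $\nabla^2\Phi(m)\le-2c_0$.

Suppose that $(x,y)$ and $(x',y')$ have centres $m$ and $m'$, and that $|x-x'|\le a_1-a_0$. Then $m'\in\mathcal K_x$ and $m\in\mathcal K_{x'}$. Adding the two inequalities (B1) gives
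$$|m-m'|\le|y-y'|/(2c_0). \tag{B2}$$

**Lemma B.** *Let $B$ be an independent standard Brownian motion in $\mathbb R^N$. For every $t_1$ there are $c_0,b_1$ such that, overwhelmingly, $(\rho,t\rho+B_t/\sqrt N)$ has a centre for all $t\le t_1$. The centre $m_\rho$ at $t=0$ satisfies, in probability,*
$$|m_\rho|^2\to q,\qquad m_\rho\cdot\rho\to q,\qquad h(m_\rho)\to\xi(q)+q .$$

*Proof.* We work under the planted law. Put $y=t\rho+B_t/\sqrt N$ and $\xi_t(r)=\xi(r)+tr$. Then
$$h(m)+y\cdot m=\xi_t(m\cdot\rho)+\tilde h_t(m),$$
where $\tilde h_t$ is centred with covariance $\xi_t(m\cdot m')/N$.

Below we estimate expected maxima of $\tilde h_t$. Borell's inequality and finite grids in the parameters turn these estimates into overwhelming bounds, uniform in the parameters, with an arbitrarily small error $\eta$. The constants $c,C$ do not depend on $\eta$.

*Step 1: comparing slices.* Consider the slice $m\cdot\rho=a$, $|m|^2=b$. The increments of $\tilde h_t$ on it have variance at most $\xi_t'(b)|m-m'|^2/N$. By the Sudakov–Fernique inequality, its expected maximum is at most
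$$\sqrt{(b-a^2)\xi_t'(b)}\le\frac{b-a^2}{2(1-a)}+\frac{1-a}2\xi_t'(b).$$
Thus $\Phi_y\le\Gamma(a,b)+\eta$ on the slice, where
$$\Gamma(a,b)=\xi_t(a)+\frac{b-a^2}{2(1-a)}+\frac{1-a}2\xi_t'(b)+\tfrac12\log(1-b)+\tfrac12\omega(b).$$
Direct calculation gives
$$\partial_b\Gamma=\frac{(a-b)\,[1-(1-a)(1-b)\xi''(b)]}{2(1-a)(1-b)},\qquad \Gamma(a,a)=\Psi(a):=\tfrac12\big[\xi_t(1)+\xi_t(a)+a+\log(1-a)\big].$$
By (A1), $\Psi''\le-\kappa/2$ on $[a_0,1)$. Its maximizer there is the root $q_t\in[q,1)$ of $\xi_t'(a)=a/(1-a)$. Using (A1) again for $\partial_b\Gamma$, we obtain on $\mathcal K_\rho$
$$\Phi_y(m)\le\Psi(q_t)+\eta-\tfrac\kappa4\big[(a-q_t)^2+(b-a)^2\big]. \tag{B3}$$

*Step 2: the slice $a=b=q_t$.* Write $m=q_t\rho+\sqrt{q_t(1-q_t)}\,w$, with $w$ a unit vector orthogonal to $\rho$. As a function of $w$, the field $\tilde h_t$ has mixture $\zeta(r)=\xi_t(q_t^2+q_t(1-q_t)r)$. This function is convex on $[-1,1]$, since $q_t\ge1/2$, and
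$$\zeta'(1)=q_t^2,\qquad \zeta''(1)\le(1-\kappa)\zeta'(1).$$

For a spherical mixture with $\zeta''(1)<\zeta'(1)$, linear term allowed, the maximum converges in probability to $\sqrt{\zeta'(1)}$ [16, Theorem 1.1]. The constant term $\zeta(0)$ contributes $o(1)$. The maximizer $\hat m$ on this slice therefore satisfies $|\Phi_y(\hat m)-\Psi(q_t)|\le\eta$.

Next consider $\tilde h_t(w)+\tilde h_t(w')$ over pairs with $w\cdot w'=r$. By convexity of $\zeta$, its increments are dominated by those of $g\cdot w+g'\cdot w'$, where $g,g'$ are Gaussian vectors with coordinate variance $\zeta'(1)/N$ and cross-covariance $\zeta'(r)/N$.

Write $\zeta'(r)=\zeta'(1)[1-\theta(1-r)]$, so that $0\le\theta\le1-\kappa$. Decomposing along $w+w'$ and $w-w'$ bounds the expected maximum by
$$\sqrt{(1+r)(\zeta'(1)+\zeta'(r))}+\sqrt{(1-r)(\zeta'(1)-\zeta'(r))}\le q_t\Big[2-\tfrac{1-r}2\big(1-\sqrt\theta\big)^2\Big].$$
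Taking one member of the pair to be the maximizer, we get on the slice
$$\Phi_y(m')\le\Psi(q_t)+C\eta-c|m'-\hat m|^2. \tag{B4}$$

*Step 3: combining the bounds.* By (B3), the interior point $\hat m$ maximizes $\Phi_y$ on $\mathcal K_\rho$ up to $2\eta$. Hence $|\nabla\Phi_y(\hat m)|\le C\sqrt\eta$.

Let $m\in\mathcal K_\rho$ have $(a,b)$ at a small distance $\delta$ from $(q_t,q_t)$. There is a point $m'$ on the slice of Step 2 with $|m-m'|\le C\delta$. Taylor's formula and (B4) give
$$\Phi_y(m)\le\Phi_y(m')+C\delta\big(\sqrt\eta+|m'-\hat m|+\delta\big)\le\Psi(q_t)+C\eta-c|m'-\hat m|^2+C\delta^2 .$$
A weighted average of this bound and (B3) yields
$$\Phi_y(m)\le\Phi_y(\hat m)+C\eta-c|m-\hat m|^2. \tag{B5}$$
When $\delta$ is not small, (B5) follows from (B3) alone.

Apply (B5) at $\hat m\pm r_0v$, with $|v|=1$ and $r_0$ a small constant, and take $\eta\ll r_0^2$. The bound on third derivatives shows that $\nabla^2\Phi\le-c$ on the ball of radius $r_0$ about $\hat m$. By (B5), the maximizer on $\mathcal K_\rho$ is within $C\sqrt\eta$ of $\hat m$.

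Concavity inside the ball and (B5) outside it give (B1). Letting $\eta\to0$ at $t=0$ gives the three limits. ∎

## Appendix C: Relaxation inside a state

We fix a large $t_1$, specified below. Given $h$, call $x$ *good* if, with probability at least $1-1/N$ over $B$, the pair $(x,tx+B_t/\sqrt N)$ has a centre for all $t\le t_1$. Lemma B and Markov's inequality give
$$\mathbb E\,\pi(x\text{ is not good})\le e^{-cN}.$$
Let $\mathcal S(m)$ be the set of good points whose centre at $t=0$ is $m$. Define
$$\mathcal F_y(\nu)=\mathcal F(\nu)+\int y\cdot x\,d\nu,\qquad \mathcal I(\nu)=\int\Big|\nabla_Sh-\frac1N\nabla_S\log\frac{d\nu}{dx}\Big|^2d\nu .$$
Along (1) we have the usual identity $\frac d{ds}\mathcal F(\mu_s)=\mathcal I(\mu_s)$.

Suppose that $(x,y)$ has the same centre $m$ for every $x$ in a set $A$. Lemma A(ii), with $C_0$ large, and (B1) give, for $|v|\le1$,
$$\frac1N\log\int_Ae^{N(h+(y+v)\cdot x)}dx\le\Phi_y(m)+v\cdot m+\frac{|v|^2}{4c_0}+o(1). \tag{C1}$$
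Let $\nu'$ be a law on $A$ with mean $\bar m'$. The Gibbs variational principle, with $v=2c_0(\bar m'-m)$, gives
$$\mathcal F_y(\nu')\le\Phi_y(m)-c_0|\bar m'-m|^2+o(1).$$

Now split a general law $\nu$, with mean $\bar m$, over $A$ and its complement. The mixing entropy is at most $\log2$, so
$$\mathcal F_y(\nu)\le\Phi_y(m)-c_0|\bar m-m|^2+C\nu(A^c)+o(1). \tag{C2}$$
Here $|y|=|\nabla\Phi(m)|$ is bounded by a constant.

**Lemma C.** *Fix $C'$. With probability tending to one, for every $m_0$ with $\mathcal S(m_0)$ nonempty and every law $\nu$ with a smooth positive density bounded by $e^{C'N}$,*
$$\Phi(m_0)-\mathcal F(\nu)\le C\big[\mathcal I(\nu)+\nu(\mathcal S(m_0)^c)\big]+o(1).$$

*Proof.* The disorder is fixed in this proof. Put $\varepsilon=\nu(\mathcal S(m_0)^c)+1/N$. Draw $X\sim\nu$ and observe $Y_t=tX+B_t/\sqrt N$. The posterior is $\nu^t\propto e^{NY_t\cdot x}\nu$; call its mean $\bar m_t$. In the filtration of $Y$,
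$$dY_t=\bar m_t\,dt+N^{-1/2}d\tilde B_t$$
for a Brownian motion $\tilde B$. The mutual information between $X$ and $Y_t$ has derivative $\frac N2(1-\mathbb E|\bar m_t|^2)$ [17], and $\mathbb E\,X\cdot Y_t=t$. Therefore
$$\frac d{dt}\mathbb E\,\mathcal F_{Y_t}(\nu^t)=\tfrac12\big(1+\mathbb E|\bar m_t|^2\big). \tag{C3}$$

*Following the TAP solution.* Let $m_t$ be the continuous solution of $\nabla\Phi(m_t)=-Y_t$ issued from $m_0$. Stop it at the time $t_*$ when it leaves the open set
$$\{m:\ \nabla^2\Phi(m)<-c_0,\ \ a_0<|m|^2<(1+b_1)/2\}.$$
The inverse function theorem makes $m_t$ well defined and adapted to $Y$.

With probability at least $1-\varepsilon$, we have $X\in\mathcal S(m_0)$ and $(X,Y_t)$ has a centre for all $t\le t_1$. These centres are continuous in $t$ by (B2), and they solve the same equation as $m_t$. On this event they therefore equal $m_t$, and $t_*>t_1$.

Let $\varphi_t=\Phi_{Y_t}(m_t)$. Locally this is a smooth function of $Y_t$, with gradient $m_t$ and Hessian $(-\nabla^2\Phi(m_t))^{-1}$. By Itô's formula and (A3), its drift before $t_*$ is
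$$m_t\cdot\bar m_t+\tfrac12(1-|m_t|^2)+o(1).$$
Set $D(t)=\mathbb E[\varphi_{t\wedge t_*}-\mathcal F_{Y_t}(\nu^t)]$. Subtracting (C3) gives
$$D'(t)=-\tfrac12\mathbb E|m_{t\wedge t_*}-\bar m_t|^2+O(\varepsilon)+o(1).$$

Let $A_t$ be the set of $x$ for which $m_t$ is the centre of $(x,Y_t)$, taken to be empty if $t_*\le t$. Since $\nu^t$ is the conditional law of $X$, we have $\mathbb E\,\nu^t(A_t^c)\le\varepsilon$. The density bound gives $|\mathcal F_{Y_t}(\nu^t)|\le C(1+|Y_t|)$, which controls the exceptional events. Hence (C2) yields
$$D(t)\ge c_0\,\mathbb E|m_{t\wedge t_*}-\bar m_t|^2-C\varepsilon-o(1).$$
Thus $D'\ge-D/(2c_0)-C\varepsilon-o(1)$, and
$$D(0)\le e^{t_1/(2c_0)}D(t_1)+C\varepsilon+o(1). \tag{C4}$$

*The final time.* Let $y=Y_{t_1}$, and let $U=\{x\in S:x\cdot y\ge|y|/2\}$, a geodesically convex cap. Choose $t_1$ so large, in terms of the derivative bounds on $h$ only, that the following hold overwhelmingly:

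- $X\in U$;
- the spherical Hessian of $h+y\cdot x$ is at most $-1$ on $U$;
- $U$ carries at least half of $\int_S e^{N(h+y\cdot x)}dx$.

The Bakry–Émery inequality on $U$ and Lemma A(i) give, for any law $\nu'$ on $U$,
$$\Phi_y(m_{t_1})-\mathcal F_y(\nu')\le\tfrac12\int\Big|\nabla_S(h+y\cdot x)-\frac1N\nabla_S\log\frac{d\nu'}{dx}\Big|^2d\nu'+o(1).$$
Take $\nu'=\nu^{t_1}(\cdot\mid U)$. The field $y$ cancels in the integrand, which becomes that of $\mathcal I(\nu)$. Moreover $\mathbb E\nu^{t_1}=\nu$.

The set $U^c$ has exponentially small expected mass. By concavity of the entropy and the density bound, it contributes $o(1)$. Hence $D(t_1)\le\frac12\mathcal I(\nu)+C\varepsilon+o(1)$. Since $D(0)=\Phi(m_0)-\mathcal F(\nu)$, (C4) proves the lemma. ∎

**Proof of Theorem 1.** Let $\varepsilon_u(x)$ be the probability that $X_u\notin\mathcal S(m_\rho)$ when (1) starts from $x$.

The trajectory started from $\rho$ is stationary. Sample it at $O(1+u)$ equally spaced times in $[0,u]$, with a small spacing. Except with probability $C(1+u)e^{-cN}$, all sampled points are good and consecutive ones are within distance $a_1-a_0$. By (B2) they then have the same centre. So, for some $c_1>0$,
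$$\mathbb E\,\varepsilon_u(\rho)\le e^{-4c_1N}\qquad(u\le e^{c_1N}).$$

The Hessian of $h$ is bounded. Wang's Harnack inequality [18] for the semigroup $P_u$ of (1) therefore reads
$$(P_1f(x))^2\le e^{CN|x-x'|^2}\,P_1(f^2)(x'). \tag{C5}$$
It gives $\varepsilon_u(X_0)\le e^{CN\epsilon^2}\varepsilon_u(\rho)^{1/2}$ for $u\ge1$. For small $\epsilon$, the quantity $\bar\varepsilon_u=\sup_{|X_0-\rho|\le\epsilon}\varepsilon_u(X_0)$ thus has exponentially small expectation, uniformly for $1\le u\le e^{c_1N}$.

Integrating (C5) over $x'\sim\pi$ bounds the $L^2(\pi)$ norm of the time-one kernel by $e^{CN}$. Hence $\mu_u$ has density at most $e^{C'N}$ for $u\ge2$.

Lemma C now applies. The deficit $\mathcal D(u)=\Phi(m_\rho)-\mathcal F(\mu_u)$ satisfies $\mathcal D(2)\le C$ and $\mathcal D'\le-\mathcal D/C+\bar\varepsilon_u+o(1)$. Therefore
$$\mathcal D(s)\le Ce^{-s/C}+\int_2^se^{-(s-u)/C}\bar\varepsilon_u\,du+o(1)=Ce^{-s/C}+o(1)$$
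with probability tending to one. Together with (C2) at $y=0$, this bounds $|\mathcal D(s)|$ and $|\langle X_s\rangle-m_\rho|$.

Finally, let $\phi(x)$ be either $x\cdot\rho$ or $h(x)$. Lemma A(ii) and (B1) give, for $|\theta|\le1$,
$$\frac1N\log\int_{\mathcal S(m_\rho)}e^{N(h+\theta\phi)}dx\le\Phi(m_\rho)+\theta\phi_0+C\theta^2+o(1).$$
In the first case $\phi_0=m_\rho\cdot\rho\to q$. In the second, $\phi_0=h(m_\rho)+\omega(|m_\rho|^2)\to\beta^2$, by Lemma B and $(1-q)\xi'(q)=q$.

Use both signs of $\theta$, and apply the variational principle to $\mu_s$ conditioned on $\mathcal S(m_\rho)$. This gives
$$\theta\,\langle|\phi(X_s)-\phi_0|\rangle\le\mathcal D(s)+C\theta^2+o(1)\qquad(0<\theta\le1).$$
Optimizing over $\theta$ completes the proof. ∎

## Appendix D: The outer bound on the white basin

We prove Proposition 2 by a truncated likelihood argument, of the kind used for matrix queries in [19].

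The coefficients of (1) are Lipschitz uniformly in $N$. At a fixed time and to any fixed accuracy, $X_s$ is therefore approximated in probability by an Euler scheme $x_1=X_0,\dots,x_n$, with $n$ independent of $N$. Let $V_k$ be the span of $x_1,\dots,x_k$, and let $\gamma_k$ be the squared norm of the projection of $\rho$ on $V_k$. It suffices to show that $\gamma_n\le\gamma$ overwhelmingly under the planted law.

Under that law $G$ has mean $M=\beta\sqrt N\rho^{\otimes p}$. Let $\Pi_k$ project onto the span of product tensors with at least $p-1$ factors in $V_k$. Given the thermal noise, $x_{k+1}$ is a function of the observations $\Pi_1G,\dots,\Pi_kG$. Also
$$|\Pi_kM|^2=N\beta^2\chi(\gamma_k),\qquad \chi(\gamma)=\gamma^p+p\gamma^{p-1}(1-\gamma),$$
and $\chi$ is increasing on $[0,1]$.

Let $\mathbb P_0$ be the law in which the mean $M$ is removed. Given $\rho$, $X_0$ and the noise, the first $k$ observations have likelihood ratio
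$$L_k=\exp\big(\langle M,\Pi_kG\rangle-\tfrac12|\Pi_kM|^2\big).$$
The same expression with $(1+\theta)M$ in place of $M$ has mean one under $\mathbb P_0$. Hence
$$\mathbb E_0\big[L_k^{1+\theta}\mathbf 1_{\gamma_k\le\gamma}\big]\le\exp\big[\tfrac12\theta(1+\theta)N\beta^2\chi(\gamma)\big].$$

Under $\mathbb P_0$, given $X_0$, the component of $\rho$ orthogonal to $X_0$ has a uniform direction independent of the scheme. Thus
$$\mathbb P_0(\gamma_{k+1}>\gamma)\le\Big(\frac{1-\gamma}{1-q_{12}^2}\Big)^{N/2}e^{o(N)} .$$
By Hölder's inequality, the planted probability of $\gamma_k\le\gamma<\gamma_{k+1}$ is at most
$$\exp\Big\{\frac{\theta N}2\Big[\beta^2\chi(\gamma)-\frac1{1+\theta}\log\frac{1-q_{12}^2}{1-\gamma}\Big]+o(N)\Big\}.$$
By (2), this is exponentially small when $\theta$ is small. Condition (2) also implies $\gamma_1=q_{12}^2<\gamma$. Summing over $k<n$ finishes the proof. ∎

## Appendix E: Basin sizes at large $p$

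We work under the planted law, with $\beta$ large. Constants in the estimates are now absolute, although the rates of overwhelming events may depend on $p$ and $\beta$. Put $\lambda=\sqrt{\log\ell}$.

Taking $r=1-1/p$ in the definition of $\beta_s$ gives $p\ge e^{\beta^2/4}$. All estimates below concern the region $z\le3\ell$. Curvature and finite-$p$ corrections there have relative order at most $\ell^2/\sqrt p$, and are absorbed in the constants.

**Rescaling.** Set $u=\sqrt p\,X$, $\bar u=\sqrt p\,\rho$ and $\tau=\beta ps$. Then $z(u)=|u-\bar u|^2/2$ and
$$h/\beta=g(u)+\beta(1-z(u)/p)^p,$$
where $g$ is centred with covariance $N^{-1}(1-|u-u'|^2/2p)^p$. The second term exerts a force $f(u)$, equal to $\beta e^{-z}(\bar u-u)$ up to the corrections just mentioned.

On bounded time intervals, up to an error that is overwhelmingly $o(1)$, equation (1) becomes
$$du=\Big[\nabla g(u)+f(u)-\frac u{\beta p}\Big]d\tau+\sqrt{\frac2{\beta N}}\,dW. \tag{E1}$$
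For any fixed point $a$ of the sphere, $|u-a|^2/2$ has drift at most
$$(u-a)\cdot(\nabla g+f)+1/\beta, \tag{E2}$$
and its martingale part is overwhelmingly $o(1)$.

**Derivative bounds.** Around a fixed point with direction $e$, parametrize the sphere by the direction of $e+w/\sqrt p$, with $w\perp e$. Comparing covariances shows that
$$g=(1+|w|^2/p)^{-p/2}\sum_{k=0}^p\binom pk^{1/2}p^{-k/2}g_k(w), \tag{E3}$$
where the $g_k$ are independent with covariances $(w\cdot w')^k/N$. The coefficients are at most $1/\sqrt{k!}$, and for $k\ge1$ the tensor defining $g_k$ has expected operator norm at most $k$.

By Gaussian concentration, $g$ and its first three derivatives are thus bounded by $C+v$ on the unit ball around the fixed point, except with probability $e^{-cNv^2}$. The region $z\le3\ell$ has a $\delta$-net of size
$$(C\sqrt\ell/\delta)^N=\exp\{N(\lambda^2/2+\log(C/\delta))\}. \tag{E4}$$
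A union bound shows that the same derivatives are overwhelmingly at most $C\lambda$ throughout this region.

**Lemma E.** *Let $z_0\in[\ell,2\ell]$ and $r=\sqrt{2z_0}$, and let $u_0$ be the Boltzmann initial condition at $z=z_0$. Overwhelmingly, $|\nabla g(u_0)|\le C_1\lambda/r$, and $\nabla^2g\le-\lambda/2$ within distance $c_1$ of $u_0$.*

*Proof.* Let $M(\varrho)$ be the maximum of $g$ on the slice of radius $\varrho$ near $\bar u$. The slice of $u_0$ has radius $\varrho_0\approx r$, and on it $u_0$ has weight $e^{N\beta g}$.

The set where $g\ge M(\varrho_0)-1/(2r^2)$ contains a cap of radius $c/(\lambda r^2)$. Its relative volume is thus at least $\ell^{-CN}$. Since $\beta/r^2\gg\log\ell$, we have overwhelmingly
$$g(u_0)\ge M(\varrho_0)-1/r^2. \tag{E5}$$

*The gradient.* For two directions $w,w'$ on a slice, the increment of $g$ has variance
$$\frac2N\Big[1-\big(1-\varrho^2(1-w\cdot w')/p\big)^p\Big].$$
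This is increasing and concave in $\varrho^2$, and vanishes at zero. Sudakov–Fernique gives, for $\varrho\le\varrho'$,
$$\mathbb EM(\varrho)\le\mathbb EM(\varrho')\le(\varrho'/\varrho)\,\mathbb EM(\varrho).$$
With concentration and (E5), it follows that $g(u)\le g(u_0)+C\lambda/r^2$ whenever $|u-u_0|\le1/r$. Move a distance $1/r$ along the gradient and use the Hessian bound $C\lambda$. This gives $|\nabla g(u_0)|\le C_1\lambda/r$.

*The Hessian.* The slice contains at least $(c\varrho_0/D)^{N-2}$ points at mutual distance at least $D$. Their correlations are at most $e^{-D^2/2}$. By Slepian's inequality,
$$\mathbb EM(\varrho_0)\ge\sqrt{2(1-e^{-D^2/2})\log(c\varrho_0/D)}-o(1).$$
For any fixed $\alpha>0$, taking $D$ and then $\beta$ large gives $g(u_0)\ge(1-\alpha/2)\lambda$ overwhelmingly.

At a fixed point, (E3) shows that $\nabla^2g+gI$ is a GOE matrix independent of $g$. Hence
$$\mathbb P\big(g\ge(1-\alpha)\lambda,\ \|\nabla^2g+gI\|\ge\lambda/4\big)\le\exp\{-N\lambda^2[(1-\alpha)^2/2+c]\}.$$
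Choose $\alpha<\min(c,1/10)$, and then a small constant $\delta$. By (E4), this event overwhelmingly occurs nowhere on the net.

The net point nearest to $u_0$ has $g\ge(1-\alpha)\lambda$, and so $\nabla^2g\le-(3/4-\alpha)\lambda$ there. The third-derivative bound $C\lambda$ completes the proof. ∎

**Proof of Theorem 3.** Write $\Lambda(z)=\beta ze^{-z}$. Up to additive constants, $z_{\rm w}$, $z_{\rm B}$ and $z_{\rm all}$ are the large solutions of $\Lambda=1$, $\Lambda=\lambda$ and $\Lambda=\lambda\sqrt z$, respectively.

*Step 1: attraction of arbitrary initial conditions.* Let $z_1\in[\ell,2\ell]$ solve $\Lambda(z_1)=C_2\lambda\sqrt{z_1}$, with $C_2$ large. By (E2), the drift of $z$ is at most
$$-\Lambda(z)+C\lambda\sqrt z+1/\beta\le-1\qquad\text{for }z\in[1/100,\,z_1+1].$$
Any trajectory that reaches $z\le z_1$ therefore enters $z\le1/8$ in bounded time. It overwhelmingly remains there on any bounded time interval.

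In that ball,
$$(u-u')\cdot(f(u)-f(u'))\le-\tfrac\beta2|u-u'|^2,$$
and this dominates the Lipschitz constant $C\lambda$ of $\nabla g$. By (E1), the trajectory converges exponentially, up to $o(1)$, to the one started from $\bar u$ with the same noise. Theorem 1 applies to the latter. So every initial condition with $z\le z_1$ is attracted.

*Step 2: a comparison argument.* Start from $u_0$ with $z_0\in[\ell,2\ell]$, and put $r=\sqrt{2z_0}$. Let $L\ge1$ bound the derivatives of $g$ on the unit ball about $u_0$, and set $\tau_0=c/L$ with $c$ small. Let $u^0$ solve (E1) from $u_0$ with the same noise but without $f$. Then $|u^0-u_0|\le1/4$ up to time $\tau_0$.

We claim that attraction follows from the two conditions
$$\sup_{\tau\le\tau_0}z(u^0_\tau)\le z_0+C,\qquad \Lambda(z_0)\ge C_3L, \tag{E6}$$
where $C_3$ is large enough.

Put $J(\tau)=\int_0^\tau|f(u)|$ and $\Delta=u-u^0$. While $\tau\le\tau_0$ and $J\le1/4$, Gronwall's inequality gives
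$$\Big|\Delta-\int_0^\tau f(u)\Big|\le J/10+o(1),$$
and $u$ stays in the unit ball about $u_0$. In this ball $f\cdot e\ge0.9|f|$, where $e=(\bar u-u_0)/r$. Therefore
$$z(u)=z(u^0)-(\bar u-u^0)\cdot\Delta+\tfrac12|\Delta|^2\le z_0+C-rJ/2 .$$
It follows that $\dot J\ge c\,\Lambda(z_0)r^{-1}e^{rJ/2}$, that is,
$$\frac d{d\tau}e^{-rJ/2}\le-c\Lambda(z_0).$$
So $J$ reaches $1/4$ by time $C/\Lambda(z_0)\le\tau_0$. At that moment $z\le z_0+C-r/8$. Since $\Lambda(z_0)\ge1$ forces $z_0\le\ell+\log(2\ell)$, we have $z\le\ell\le z_1$, and Step 1 proves the claim.

*Step 3: attraction of Boltzmann and white initial conditions.* In the Boltzmann case take $L=C\lambda$. Lemma E and Gronwall's inequality give
$$|u^0-u_0|\le C\big(\tau_0\lambda/r+\sqrt{\tau_0/\beta}\big)\le C/r .$$
The first condition in (E6) follows. Hence $\Lambda(z_0)\ge C\lambda$ suffices for attraction.

In the white case $g$ is independent of $u_0$, so $L$ is an absolute constant. Given $u_0$, the tangential direction of $\bar u$ is uniform and independent of $u^0$. It is thus orthogonal to $u^0-u_0$ up to $o(1)$. The radial component of $\bar u-u_0$ has length only $z_0/\sqrt p$. So $z(u^0)\le z_0+1$, and $\Lambda(z_0)\ge C$ suffices.

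*Step 4: trapping.* Let $u_0$ be as in Lemma E. At distance $\sigma\le c_1$ from $u_0$,
$$(u-u_0)\cdot\nabla g(u)\le\sigma\,(C_1\lambda/r-\lambda\sigma/3).$$
If $\sigma\ge6C_1/r$ and $|f|\le\lambda\sigma/12$, the drift (E2) of $\sigma^2/2$ is at most $-\lambda\sigma^2/12+1/\beta<0$.

Take $\sigma_0\in[6C_1/r,\,c_1/2]$ and put $z_*=(r-\sigma_0)^2/2$. On the ball of radius $\sigma_0+1/r$ about $u_0$ we have $z\ge z_*-1$, so $|f|\le C\Lambda(z_*)/r$. Consequently, if
$$\Lambda(z_*)\le c\,\lambda r\sigma_0, \tag{E7}$$
a trajectory starting within distance $\sigma_0$ of $u_0$ overwhelmingly remains in this ball on any bounded time interval. It then keeps $z\ge\ell/2$. Attraction would require $z\to p(1-q)<p(1-r_*)\le3/2$, so the trajectory is not attracted.

For the Boltzmann initial condition, choose $\sigma_0=6C_1/r$. Then $z_*=z_0+O(1)$, and (E7) holds if $\Lambda(z_0)\le c\lambda$.

For part 3, choose $\sigma_0=c_1/2$, and start at distance $\sigma_0$ from $u_0$ on the geodesic towards $\bar u$. By varying $z_0$, this starting point can be given any prescribed $z\in[\ell,3\ell/2]$, and $z=z_*+O(1)$. Condition (E7) then holds if $\Lambda(z)\le c\lambda\sqrt z$.

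*Step 5: failure of white initial conditions.* For $z\in[\ell,3\ell/2]$, put $y=p(1-q_{12}^2)=2z-z^2/p$. Apply Proposition 2 with $\gamma=1-(y-1)/p$, which is smaller than $q^2$. The left side of (2) is at most $C\beta^2ze^{-2z}$, and the right side is at least $1/(2z)$. So (2) holds if $\Lambda(z)\le c$.

Steps 1 and 3 give the three assertions of attraction, and Steps 4 and 5 give their converses. ∎

## References

1. S. Franz and G. Parisi, J. Phys. I France **5** (1995) 1401.
2. A. Barrat, R. Burioni and M. Mézard, J. Phys. A **29** (1996) L81.
3. L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71** (1993) 173.
4. A. Barrat and S. Franz, arXiv:cond-mat/9708154.
5. A. Cavagna, I. Giardina and G. Parisi, J. Phys. A **30** (1997) 4449.
6. P. Chandra and L. B. Ioffe, arXiv:cond-mat/9909381.
7. V. Ros, G. Biroli and C. Cammarota, EPL **126** (2019) 20003.
8. P. Charbonneau, G. Folena, E. M. Malatesta, T. Rizzo and F. Zamponi, arXiv:2505.00107.
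9. A. Dembo and E. Subag, arXiv:1908.01126 and arXiv:2503.23342.
10. G. Ben Arous and A. Jagannath, Comm. Pure Appl. Math. **77** (2024) 139; A. El Alaoui, A. Montanari and M. Sellke, arXiv:2307.04659.
11. G. Ben Arous, R. Gheissari and A. Jagannath, arXiv:1808.00921; A. Das and T. Schramm, arXiv:2610.38206.
12. R. Eldan, Geom. Funct. Anal. **23** (2013) 532; Y. Chen and R. Eldan, arXiv:2203.04163.
13. B. Huang, A. Montanari and H. T. Pham, arXiv:2404.15651; B. Huang, S. Mohanty, A. Rajaraman and D. X. Wu, arXiv:2411.09075; E. Davies, H. Lee, J. S. Sandhu and J. Shi, arXiv:2607.08160.
14. M. Talagrand, Probab. Theory Relat. Fields **134** (2006) 339; W.-K. Chen, Electron. J. Probab. **18** (2013), no. 94.
15. E. Subag, *Free energy landscapes in spherical spin glasses*, arXiv:1804.10576.
16. D. Belius, J. Černý, S. Nakajima and M. Schmidt, arXiv:2104.06345.
17. D. Guo, S. Shamai and S. Verdú, IEEE Trans. Inf. Theory **51** (2005) 1261.
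18. F.-Y. Wang, Probab. Theory Relat. Fields **109** (1997) 417.
19. M. Simchowitz, A. El Alaoui and B. Recht, *Tight query complexity lower bounds for PCA via finite sample deformed Wigner law*, STOC 2018.
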